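\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{construction}{Construction}[section]

\newcommand{\be}{\bm{e}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

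\title{Bounds and Constructions of Multiple-Deletion Codes for Ordered Composite DNA Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the redundancy needed to correct several deletions per row in the $q$-ary $k$-resolution ordered composite DNA channel. A codeword is a $k\times n$ array with nondecreasing columns, and an $(e_1,\ldots,e_k)$-composite-deletion correcting code (CDCC) must tolerate $e_i$ deletions in row $i$. Ye, Li, Lan and Ge proved a redundancy lower bound in which the coefficient of $\log n$ is $\min_i e_i$, and they attained its leading term when every $e_i\le1$. We show that the redundancy is governed by a different quantity $\kappa$, which equals $\sum_i\lfloor e_i/2\rfloor$, increased by one if all the $e_i$ are odd.

For all fixed parameters, the optimal redundancy lies between $\kappa\log n-O(1)$ and $3\kappa\log n+O(\log\log n)$. It equals $(\kappa+o(1))\log n$ whenever all $e_i\le3$ and either some $e_i\le1$ or at least four of the $e_i$ equal $2$. This covers every tuple with entries at most $2$, except $(2,2)$ and $(2,2,2)$. We also obtain the exact leading term for two or three deletions distributed arbitrarily among the rows. The main tool is a random labeling with $n^{1+o(1)}$ values that separates words differing by at most three short edits. As a by-product, ordinary $q$-ary codes of edit distance four exist with redundancy $(1+o(1))\log_q n$.
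\end{abstract}

\section{Introduction}
Synthetic DNA is a dense and durable archival medium \cite{Church,Goldman}, but it is expensive to write. Composite DNA letters \cite{Anavy,Choi} lower the cost per bit by letting one synthesis cycle deposit a prescribed mixture of bases. Codes for such mixtures have been designed under several error models; see, for example, \cite{Walter,Zhang}.

Dollma, Elishco and Yaakobi \cite{DEY} proposed the \emph{ordered composite DNA channel}, in which the strands are kept in $k$ labeled groups. The stored data form a $k\times n$ array over a $q$-ary alphabet whose columns are nondecreasing, and the $k$ rows are read separately. A code for this channel is an $(e_1,\ldots,e_k)$-composite-deletion correcting code (CDCC) if it can recover the array after row $i$ loses $e_i$ symbols, for every $i$.

Ye, Li, Lan and Ge \cite{YLLG} studied these codes for arbitrary parameters. Let $Q$ be the number of nondecreasing columns, and take logarithms to base $Q$. With $e_0=\min_ie_i$ and $R=\sum_i(e_i-e_0)$, they proved \cite[Theorem V.2]{YLLG} that the redundancy of an $(e_1,\ldots,e_k)$-CDCC is at least
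\begin{equation}\label{eq_old}
 e_0\log n+R\log\ln n-O(1).
\end{equation}
They matched the leading term of \eqref{eq_old} when every $e_i\le1$, and asked for codes approaching the bound when a row may lose several symbols. We are not aware of later progress on this question.

For ordinary codes correcting $t\ge2$ deletions, the optimal coefficient of $\log n$ is unknown. Levenshtein \cite{Lev} placed it between $t$ and $2t$, and En Gad \cite{EnGad} recently lowered the upper bound to $2t-1$. Explicit codes with coefficient $2t$ appear in \cite{Bui,GSY}. Codes for a single substring edit are treated in \cite{YeGe}.

\subsection{Our Contributions}
We show that \eqref{eq_old} usually cannot be approached, and we give a bound of the correct order for every tuple. Write $r(n;\be)$ for the least redundancy of an $\be$-CDCC of length $n$, where $\be=(e_1,\ldots,e_k)$. Define
\begin{equation}\label{eq_kappa}
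 \bigl(\kappa(\be),\omega(\be)\bigr)=
 \begin{cases}
  \Bigl(1+\sum_{i=1}^k\fl{e_i/2},\ 0\Bigr),&\text{if every $e_i$ is odd},\\[4pt]
  \Bigl(\sum_{i=1}^k\fl{e_i/2},\ |\{i:e_i\text{ is odd}\}|\Bigr),&\text{otherwise},
 \end{cases}
\end{equation}
and put $\eta=\eta(n)=(\ln n)^{2/3}(\ln\ln n)^{1/3}$.

\subsubsection{\textbf{Upper Bounds}}
In Section~\ref{sec_bounds}, we bound the size of CDCCs from above and obtain, for every $\be$,
\[
 r(n;\be)\ge\kappa(\be)\log n+\omega(\be)\log\ln n-O(1).
\]
The reason is that two deletions in a row can hide two changed entries of that row, however far apart they are. This bound is never weaker than \eqref{eq_old}, and its coefficient of $\log n$ is larger except for the tuples listed in Remark~\ref{rmk_compare}. For $e$ deletions in total, the coefficient rises from $\fl{e/k}$ to $\fl{e/2}$.

\subsubsection{\textbf{Constructions}}
In Section~\ref{sec_cons}, we prove that $r(n;\be)\le3\kappa(\be)\log n+O(\log\log n)$ for every $\be$. Our main construction gives
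\begin{equation}\label{eq_main}
 r(n;\be)=\kappa(\be)\log n+O(\eta)
\end{equation}
whenever all $e_i\le3$ and either $e_0\le1$ or at least four entries equal $2$. Analogous results hold in the models where the affected rows are not known in advance. Table~\ref{tab} lists some cases.

\begin{table}[!t]
\centering
\caption{Leading terms of the redundancy.}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Deletion pattern & Lower bound in \cite{YLLG} & Optimal value (this paper)\\
\hline
$(2,0,\ldots,0)$ & $2\log\ln n$ & $\log n$\\
$(3,3,0)$ & $6\log\ln n$ & $2\log n$\\
$(2,1)$ & $\log n$ & $\log n$\\
$(3,3,1)$ & $\log n$ & $3\log n$\\
$(2,\ldots,2)$, $k\ge4$ & $2\log n$ & $k\log n$\\
three in total, $k\ge4$ & $3\log\ln n$ & $\log n$\\
\hline
\end{tabular}
\end{table}

The constructions are existential, and we do not supply efficient encoders. We also do not determine the leading coefficient for all tuples. Showing that it always equals $\kappa(\be)$ would settle the ordinary two-deletion problem and an open problem on nonbinary codes of fixed Hamming distance.

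\vspace{5pt}
Section~\ref{sec_pre} fixes the notation. Sections~\ref{sec_bounds} and~\ref{sec_cons} contain the bounds and the constructions, and Section~\ref{sec_conclusion} describes what remains open.

\section{Preliminary}\label{sec_pre}
Let $[n]=\{1,\ldots,n\}$ and $\Sigma_q=\{0,\ldots,q-1\}$. The integers $q,k\ge2$ and all deletion counts are fixed, implied constants may depend on them, and $n$ is sufficiently large.

\subsection{Ordered Composite Letters and Sequences}
Let $\Phi$ be the set of nondecreasing columns in $\Sigma_q^k$, so that $Q=|\Phi|=\binom{k+q-1}{q-1}$. A word $\bx\in\Phi^n$ is an array with rows $\bx_1,\ldots,\bx_k\in\Sigma_q^n$. The columns whose entries are all $0$ and all $q-1$ are denoted by $\sigma_0$ and $\sigma_{q-1}$. For $i\in[k]$, let $\cF_i\subseteq\Phi$ consist of the $q$ columns that are $0$ in rows $1,\ldots,i-1$, arbitrary in row $i$, and $q-1$ in rows $i+1,\ldots,k$.

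\subsection{Error Models}
\begin{definition}
Words $\bx,\bx'\in\Phi^n$ are \emph{$\be$-confusable} if, for every $i$, the rows $\bx_i$ and $\bx_i'$ have a common subsequence of length at least $n-e_i$. A set $\cC\subseteq\Phi^n$ is an \emph{$\be$-CDCC} if no two distinct members are $\be$-confusable. Its redundancy is $n-\log|\cC|$. The largest size of an $\be$-CDCC is $A(n;\be)$, so $r(n;\be)=n-\log A(n;\be)$.
\end{definition}

The lengths of the received rows reveal how many symbols each row has lost. The other two deletion models of \cite{DEY,YLLG} can therefore be stated as follows.

\begin{definition}
For an integer $e$, an \emph{$e$-CDCC} is a code that is an $\bm f$-CDCC for every tuple $\bm f$ with sum $e$. A \emph{$t$-$(e_1,\ldots,e_t)$-CDCC} is a code that is an $\bm f$-CDCC for every $\bm f$ obtained by placing $e_1,\ldots,e_t$, in this order, in $t$ of the $k$ coordinates and zeros elsewhere.
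\end{definition}

All our codes arise from the pigeonhole principle in the following form.

\begin{fact}\label{fact_label}
Let $X\subseteq\Phi^n$ satisfy $|X|=\Omega(Q^n)$. If the words of $X$ receive at most $M$ labels and distinct confusable words receive different labels, then the most frequent label defines a code of redundancy at most $\log M+O(1)$.
\end{fact}

We also use that a graph of maximum degree $\Delta$ has a proper coloring with $\Delta+1$ colors, and the following classical result.

\begin{lemma}[\cite{Ten}]\label{lem_ten}
The set $\Sigma_q^n$ can be partitioned into at most $qn$ single-deletion correcting codes.
\end{lemma}

\section{Upper Bounds on CDCCs}\label{sec_bounds}
\subsection{Auxiliary Results}
The next lemma shows that two further deletions in one row always cost a factor of order $n$. The weighting in its proof is the usual one for packing balls of unequal sizes; compare \cite{KK}.

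\begin{lemma}\label{lem_peel}
Let $\be'$ be obtained from $\be$ by adding $2$ to the $i$-th entry. For $2\le h<n$,
\[
 A(n;\be')\le\frac{Q^{h+1}}{q(h+1)}\,A(n-h;\be).
\]
\end{lemma}
\begin{IEEEproof}
For $\bu\in\Phi^h$, let $z(\bu)$ be the number of letters of $\bu$ that lie in $\cF_i$. Let $\cB(\bu)$ consist of $\bu$ and the words obtained by replacing one such letter with another letter of $\cF_i$. Then $|\cB(\bu)|=1+(q-1)z(\bu)$. Moreover, $\bw\in\cB(\bu)$ if and only if $\bu\in\cB(\bw)$, and in that case the two sets have equal size.

Let $\cC$ be an $\be'$-CDCC, and put $\cC_{\bw}=\{\bv\in\Phi^{n-h}:\bv\bw\in\cC\}$. Any two words $\bw,\bw'\in\cB(\bu)$ agree outside row $i$ and differ in at most two entries of that row. Hence, if $\bv\in\cC_{\bw}$ and $\bv'\in\cC_{\bw'}$ are $\be$-confusable, then $\bv\bw$ and $\bv'\bw'$ are $\be'$-confusable and must be equal. It follows that the sets $\cC_{\bw}$, $\bw\in\cB(\bu)$, are disjoint and that their union is an $\be$-CDCC. Therefore,
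\[
 |\cC|=\sum_{\bu\in\Phi^h}\frac1{|\cB(\bu)|}\sum_{\bw\in\cB(\bu)}|\cC_{\bw}|
 \le A(n-h;\be)\sum_{\bu\in\Phi^h}\frac1{1+z(\bu)}.
\]
For uniformly random $\bu$, the variable $z(\bu)$ is binomial with parameters $h$ and $\theta=q/Q$. The mean of $1/(1+z(\bu))$ is $(1-(1-\theta)^{h+1})/((h+1)\theta)\le Q/(q(h+1))$, which gives the claim.
\end{IEEEproof}

\subsection{Bounds on $(e_1,\ldots,e_k)$-CDCCs}
\begin{theorem}\label{thm_lower}
For every fixed tuple $\be$,
\[
 r(n;\be)\ge\kappa(\be)\log n+\omega(\be)\log\ln n-O(1).
\]
\end{theorem}
\begin{IEEEproof}
Let $t=\sum_i\fl{e_i/2}$, and let $\bm\varepsilon\in\{0,1\}^k$ be the reduction of $\be$ modulo $2$. Applying Lemma~\ref{lem_peel} $t$ times with $h=\fl{n/(t+1)}$ gives
\[
 r(n;\be)\ge t\log n+r(n-th;\bm\varepsilon)-O(1),
\]
where $n-th\ge n/(t+1)$. By \eqref{eq_old}, the term $r(n-th;\bm\varepsilon)$ is at least $\log n-O(1)$ if $\bm\varepsilon=(1,\ldots,1)$, and at least $\omega(\be)\log\ln n-O(1)$ otherwise.
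\end{IEEEproof}

\begin{remark}\label{rmk_compare}
It follows from \eqref{eq_kappa} that $\kappa(\be)\ge e_0$. Equality holds only if $\be\in\{0,1\}^k$, or $\be$ is a permutation of $(2,1,\ldots,1)$, or $k=2$ and $|e_1-e_2|\le1$. In these cases $\omega(\be)\ge R$. For every other tuple, no code attains the leading term of \eqref{eq_old}.
\end{remark}

\subsection{Bounds on $e$-CDCCs and $t$-$(e_1,\ldots,e_t)$-CDCCs}
Apply Theorem~\ref{thm_lower} to $(e,0,\ldots,0)$ and to $(e_1,\ldots,e_t,0,\ldots,0)$.

\begin{corollary}\label{cor_lower}
Every $e$-CDCC has redundancy at least $\fl{e/2}\log n+(e\bmod2)\log\ln n-O(1)$. For $t<k$, every $t$-$(e_1,\ldots,e_t)$-CDCC has redundancy at least $\sum_{i=1}^t\fl{e_i/2}\log n-O(1)$.
\end{corollary}

\subsection{A Connection with the Hamming Metric}
Let $A_a^H(N,d)$ be the largest size of an $a$-ary code of length $N$ and minimum Hamming distance $d$. A CDCC contains such codes over arbitrarily large alphabets, even when $q=2$.

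\begin{proposition}\label{prop_hamming}
Fix $a\ge2$ and $e\ge1$, and let $N=\fl{n/(2Q^a)}$. Then
\[
 r(n;(e,0,\ldots,0))\ge\log\frac{a^N}{A_a^H(N,e+1)}-O(1).
\]
\end{proposition}
\begin{IEEEproof}
Let $U$ consist of the $a$ words of $\cF_1^a$ whose first row has one $1$ and $a-1$ zeros. Divide $[n]$ into consecutive blocks of length $a$. By Hoeffding's inequality, all but a fraction $\exp(-\Omega(n))$ of the words of $\Phi^n$ have at least $N$ blocks in $U$. Group these words according to the positions of their first $N$ such blocks and their content outside those blocks. Each group is a copy of $U^N$.

Two words of a group that differ in at most $e$ blocks are $(e,0,\ldots,0)$-confusable, as one sees by deleting the $1$ from the first row of each differing block. A code thus has at most $A_a^H(N,e+1)$ words in each group, and its density in $\Phi^n$ is at most $A_a^H(N,e+1)/a^N+\exp(-\Omega(n))$. The first term is at least $N^{-O(1)}$ by the Gilbert bound, so it dominates the second.
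\end{IEEEproof}

\section{Constructions of CDCCs}\label{sec_cons}
We first show that confusable words differ in a bounded number of short windows, called patches. We then construct labels that separate words differing in few patches, and finally assemble the codes.

\subsection{Locating Deletions}
In this subsection and the next two, a \emph{word} is an array over $\Sigma_q$ with a fixed number of rows, called its \emph{height}. We need heights $1$ and $k$. The length of a word is its number of columns, and a substring is a block of consecutive columns. Let $d(\bu,\bv)$ be the maximum, over the rows, of the least number of insertions and deletions that turn the row of $\bu$ into the corresponding row of $\bv$.

\begin{definition}\label{def_patch}
Fix a constant $c\ge1$ and an integer $L=\Theta(\log n)$. A \emph{patching} of size $m$ of two words is a pair of factorizations
\[
 \bx=\bw^0\bu^1\bw^1\cdots\bu^m\bw^m,\qquad \bx'=\bw^0\bv^1\bw^1\cdots\bv^m\bw^m,
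\]
where factors may be empty, $\bu^j\ne\bv^j$, $|\bu^j|,|\bv^j|\le L$ and $d(\bu^j,\bv^j)\le c$. The pair $(\bu^j,\bv^j)$ is a \emph{patch}. It is \emph{balanced} if $|\bu^j|=|\bv^j|$. We write $\bx\sim_m\bx'$ if $\bx\ne\bx'$ and the two words have a patching of size at most $m$. A word is \emph{repeat-free} if no substring of length $L$ occurs at two different positions.
\end{definition}

A word of length at most $L$ has $L^{O(1)}$ words within any constant distance. Hence there are $L^{O(1)}$ possible patches at each position, and for fixed $m$ and $N\ge1$,
\begin{equation}\label{eq_count}
 |\{\bx':\bx\sim_m\bx'\}|\le N^mL^{O(1)}\qquad\text{whenever }|\bx|\le N.
\end{equation}

Let $E\ge1$ be the total number of deletions to be corrected. For composite codes we take
\[
 \bm\mu=\sigma_0^{2E}\sigma_{q-1}\sigma_0^{2E},\quad B=\ce{3(4E+1)Q^{4E+1}\ln n},\quad L=(2E+3)B,\quad c=2E.
\]
Let $\cR$ be the set of words $\bx\in\Phi^n$ whose rows are all repeat-free and in which each block of columns $(j-1)B+1,\ldots,jB$, for $j\le n/B$, contains the marker $\bm\mu$.

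\begin{lemma}\label{lem_R}
We have $|\cR|\ge Q^n/2$.
\end{lemma}
\begin{IEEEproof}
Choose $\bx$ uniformly. A block offers $\fl{B/(4E+1)}$ disjoint places for $\bm\mu$, so it lacks the marker with probability $O(n^{-3})$. The entries of a row are independent, and each value has probability at most $1-1/Q$. Revealing them from left to right shows that two given substrings of length $L$, overlapping or not, agree with probability at most $(1-1/Q)^L\le n^{-3}$. By the union bound, $\Pr[\bx\notin\cR]=O(1/n)$.
\end{IEEEproof}

The use of markers to prevent one row from sliding against another comes from \cite[Lemma VI.2]{YLLG}. The next lemma extends it to several deletions per row, with no row assumed to be intact.

\begin{lemma}\label{lem_locate}
Let $\bx\in\cR$ and $\bx'\in\Phi^n$ be $\bm f$-confusable, where $\sum_if_i\le E$. Then they have a patching such that
\begin{equation}\label{eq_budget}
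 s+2b_i\le2f_i\qquad\text{for every }i\in[k].
\end{equation}
Here $s$ is the number of unbalanced patches, and $b_i$ is the number of balanced patches whose two sides differ in row $i$.
\end{lemma}
\begin{IEEEproof}
For each $i$, fix an order-preserving matching $\pi_i$ between equal entries of $\bx_i$ and $\bx_i'$ that leaves $f_i$ entries of each unmatched. It moves every matched position by at most $f_i\le E$.

Select one occurrence of $\bm\mu$ in each block of $\bx$. Call it \emph{clean} if every $\pi_i$ is defined on all its positions and shifts them by a constant $d_i$. An occurrence that is not clean contains an unmatched entry of some $\bx_i$, or else its image surrounds an unmatched entry of some $\bx_i'$. Each unmatched entry accounts for at most one occurrence, so at most $2E$ occurrences are not clean.

Consider a clean occurrence with central column $p$, and rows $i<j$. Row $\bx_i'$ has $q-1$ at position $p+d_i$. Row $\bx_j'$ has $0$ at every position $p+d_j+y$ with $0<|y|\le2E$. If $d_i\ne d_j$, then column $p+d_i$ of $\bx'$ fails to be nondecreasing. Thus all the $d_i$ have a common value $d_*$. Cut $\bx$ after column $p$ and $\bx'$ after column $p+d_*$, and do this for every clean occurrence.

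The cuts divide the two words into corresponding pieces, and every $\pi_i$ respects this division. A piece of $\bx$ contains at most $2E$ complete blocks, so its length is at most $(2E+2)B$. The corresponding piece of $\bx'$ is longer by at most $E$. In each row, the two pieces have at most $2E$ unmatched entries in total. Hence the pairs of unequal pieces are the patches of a patching.

An unbalanced patch contains an unmatched entry in every row. A balanced patch that changes row $i$ contains an unmatched entry of row $i$ on each side. Row $i$ has $2f_i$ unmatched entries altogether, which proves \eqref{eq_budget}.
\end{IEEEproof}

\begin{corollary}\label{cor_locate}
Under the assumptions of Lemma~\ref{lem_locate}, the following hold.
\begin{enumerate}[$(i)$]
\item The patching has size at most $\sum_if_i$.
\item The rows $\bx_i,\bx_i'$ have a patching of size at most $f_i+\fl{s/2}$, and $s\le2\min_jf_j$.
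\item If $\bx$ and $\bx'$ agree in some row, then for every $i$ the rows $\bx_i,\bx_i'$ have a patching consisting of at most $f_i$ balanced patches.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
The size is at most $s+\sum_ib_i\le s+\sum_if_i-ks/2$, which gives $(i)$ because $k\ge2$. Row $i$ is changed by at most $s+b_i$ patches, which gives $(ii)$. For $(iii)$, apply the lemma with $f_j$ replaced by $0$ for the common row $j$. This forces $s=0$.
\end{IEEEproof}

\subsection{Balanced Patches}
The first label is an application of Varshamov's argument \cite{Var} to colored blocks.

\begin{lemma}\label{lem_balanced}
For every fixed $m\ge1$, there is a map $h_m$ on the words of length at most $n$, with at most $n^{m-1}L^{O(1)}$ values, such that $h_m(\bx)\ne h_m(\bx')$ whenever $\bx\ne\bx'$ have a patching consisting of at most $m$ balanced patches.
\end{lemma}
\begin{IEEEproof}
Color the words of length at most $L$ so that distinct words at distance at most $3mc$ get different colors. We may take the colors from $\mathbb F_p$ for a prime $p=L^{O(1)}$. Divide a word, starting from the left, into blocks of length $L$ and possibly one shorter block. Let $\chi_j(\bx)$ be the color of the $j$-th block, or $0$ if there is no such block.

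Let $\bx,\bx'$ be as in the statement. They have equal length and $d(\bx,\bx')\le mc$. In each row, a longest common subsequence omits $y\le mc/2$ entries of each word and moves each matched entry by at most $y$. In any block of that row, at most $3y$ entries are therefore unmatched or matched outside the block. So corresponding blocks are at distance at most $6y\le3mc$, and unequal corresponding blocks have different colors. Since a patch meets at most two adjacent blocks, the vector $(\chi_j(\bx)-\chi_j(\bx'))_j$ is nonzero and is supported on a union of $m$ pairs of adjacent indices.

Let $\rho$ be least with $p^\rho>n^{m-1}p^{2m-1}$. Choose $\bm a_1,\ldots,\bm a_n\in\mathbb F_p^\rho$ successively. We require that $\bm a_j$ lie outside the span of every set of earlier vectors whose indices are covered by $j-1$ and $m-1$ pairs of adjacent indices. This excludes at most $n^{m-1}p^{2m-1}$ vectors, so a choice exists. Put $h_m(\bx)=\sum_j\chi_j(\bx)\bm a_j$. If $h_m(\bx)=h_m(\bx')$, then the largest $j$ with $\chi_j(\bx)\ne\chi_j(\bx')$ violates the requirement. Finally, $p^\rho\le n^{m-1}p^{2m}$.
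\end{IEEEproof}

An unbalanced patch changes the length by at least $1$ and at most $c$. Thus the map $g(\bx)=(|\bx|\bmod(c+1),h_1(\bx))$ satisfies
\begin{equation}\label{eq_g}
 \bx\sim_1\bx'\ \Longrightarrow\ g(\bx)\ne g(\bx').
\end{equation}
We identify its values with integers in $\{0,\ldots,V-1\}$, where $V=L^{O(1)}$.

\subsection{Three Arbitrary Patches}
Greedy coloring needs about $n^3$ labels to separate words with $\bx\sim_3\bx'$. We show that $n^{1+o(1)}$ labels suffice, apart from rare failures. The first ingredient is Behrend's sphere argument \cite{Behrend}. Its use for codes of Hamming distance four over arbitrary alphabets is due to Yekhanin \cite{Yek}. We include a proof because our alphabet grows with $n$.

\begin{lemma}\label{lem_behrend}
For positive integers $J,V,D$, there is a map $\beta$ on $\{0,\ldots,V-1\}^J$ with at most $D(6V)^{D+2}J^{1+2/D}$ values that separates any two vectors differing in one, two or three coordinates.
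\end{lemma}
\begin{IEEEproof}
Let $P=\ce{J^{1/D}}\le2J^{1/D}$, and choose distinct points $\bm p_1,\ldots,\bm p_J\in\{0,\ldots,P-1\}^D$. Let $\beta(\bm z)$ consist of
\[
 \sum_lz_l\bmod3V,\qquad\sum_lz_l\bm p_l\bmod3VP,\qquad\sum_lz_l\|\bm p_l\|^2\bmod3VDP^2.
\]
There are at most $D(3VP)^{D+2}$ values. Suppose that two vectors with the same value have difference $\bm\delta$ of weight $1$, $2$ or $3$. The three sums formed from $\bm\delta$ are smaller in absolute value than their moduli, so they vanish over the integers. Hence $\sum_l\delta_l\|\bm p_l-\bm p\|^2=0$ for every point $\bm p$. Since $\sum_l\delta_l=0$, the weight is at least $2$, and some nonzero entry $\delta_{l_0}$ has sign opposite to all the other nonzero entries. For $\bm p=\bm p_{l_0}$, the nonzero terms of the sum all have the same sign, a contradiction.
\end{IEEEproof}

The second ingredient says that a long common substring is a safe place to cut. Put $\ell=14L$.

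\begin{lemma}\label{lem_cut}
Let $\bx\sim_3\bx'$ be repeat-free, and let $A$ be a set of words of length $\ell$ that are substrings of both. Cut each word in the middle of every member of $A$, obtaining $\bx=\bx^{(1)}\cdots\bx^{(t)}$ and $\bx'=\bx'^{(1)}\cdots\bx'^{(t)}$. Then the pairs $(\bx^{(l)},\bx'^{(l)})$ have patchings whose sizes sum to at most $3$.
\end{lemma}
\begin{IEEEproof}
Take a patching of minimum size, written as in Definition~\ref{def_patch}, and let $\bm\gamma\in A$. Each half of the occurrence of $\bm\gamma$ in $\bx$ has length $7L$. The patches cover at most $3L$ of its columns and divide the rest into at most four intervals. So the left half contains a substring of length $L$ lying in some $\bw^j$, and the right half contains one lying in some $\bw^{j'}$, with $j\le j'$.

Each of these two substrings occurs only once in $\bx'$. Its copy in the factor $\bw^j$ or $\bw^{j'}$ of $\bx'$ is therefore also its copy in the occurrence of $\bm\gamma$ in $\bx'$. Consequently, from the start of the first substring to the end of the second, both words spell the same part of $\bm\gamma$. If $j<j'$, we could drop patches $j+1,\ldots,j'$, contrary to minimality. Hence $j=j'$, and the cut for $\bm\gamma$ falls at the same interior point of $\bw^j$ in both words. As this holds for every cut, the patches are simply distributed among the pairs $(\bx^{(l)},\bx'^{(l)})$.
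\end{IEEEproof}

The label is built recursively by cutting a word at a sparse random set of substrings, called anchors. Suppose that two neighbors have the same anchors. Then either one segment changes, and the recursion detects this, or some segment carries a single patch, and $g$ and $\beta$ detect this. Suppose instead that they have different anchors but equally many. Then one anchor was destroyed and another was created. These two rare events reduce the number of such neighbors from about $n^3$ to about $n$, so a random label can handle them.

Several devices here are borrowed. Content-dependent cutting is used in deletion codes \cite{BGZ} and, recursively, in string reconciliation \cite{Song}. Random labels on substrings of repeat-free words are used in \cite{EnGad}. Recording the index of a successful hash underlies \cite{SGB,LGF}.

Set
\[
 K=\ce{\exp(\eta)},\quad S=\ce{\frac{\ln n}{\ln K}},\quad T=\ce{3\log_2n},\quad J=\ce{32K\ln n},\quad D=\ce{\Bigl(\frac{\ln n}{\ln\ln n}\Bigr)^{1/3}}.
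\]
Let $\beta$ be given by Lemma~\ref{lem_behrend}, and let $|\beta|$ be its number of values. Let $\lambda$ be the least integer with $T(45L+1)|\beta|\le K\lambda$. Then $\ln\lambda=O(\eta/D+D\ln\ln n)$ and $S=O(D)$, so
\begin{equation}\label{eq_lambda}
 S\ln\lambda=O(\eta),\qquad S\ln L=O(\eta).
\end{equation}
Let $\Lambda$ be a sufficiently large fixed power of $L$, and put $M_j=K^{j+3}\Lambda\lambda^{j-1}$. Let $\cW_j$ be the set of repeat-free words of length at most $\min\{K^j,n\}$.

\begin{construction}\label{cons_F}
We define random maps $\sF_j:\cW_j\to\mathbb Z_{M_j}\cup\{\bot\}$ for $j\in[S]$. Let $\sF_1$ be a fixed proper coloring of the relation $\sim_3$ on $\cW_1$, which exists by \eqref{eq_count}. For $j\ge2$, run $T$ trials, independent of each other and of $\sF_{j-1}$. One trial proceeds as follows.
\begin{itemize}
\item Put each word of length $\ell$ into a set $\cA$ independently with probability $\theta=4\ln n/K^{j-1}$. Choose a uniformly random function $\varphi$ from sets of words of length $\ell$ to $\mathbb Z_{M_{j-1}}$.
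\item For $\bx\in\cW_j$, let $A(\bx)$ be the set of substrings of $\bx$ that lie in $\cA$. Cut $\bx$ in the middle of each of them, obtaining segments $\bx^{(1)},\ldots,\bx^{(t)}$. Call $\bx$ \emph{regular} if $t\le J$ and every segment has length at most $K^{j-1}$.
\item For regular $\bx$, reading $\bot$ as $0$ in the sum, put
\[
 \sH(\bx)=\Bigl(|A(\bx)|\bmod(45L+1),\ \ \beta\bigl(g(\bx^{(1)}),\ldots,g(\bx^{(t)}),0,\ldots,0\bigr),\ \ \varphi(A(\bx))+\sum_{l=1}^t\sF_{j-1}(\bx^{(l)})\Bigr).
\]
\item Call $\bx$ \emph{good} if it is regular and no regular $\bx'\in\cW_j$ satisfies $\bx\sim_3\bx'$, $A(\bx')\ne A(\bx)$ and $\sH(\bx')=\sH(\bx)$.
\end{itemize}
Let $\tau$ be the first trial in which $\bx$ is good. Set $\sF_j(\bx)=\bot$ if there is no such trial, or if $\sF_{j-1}$ equals $\bot$ on a segment of $\bx$ in trial $\tau$. Otherwise set $\sF_j(\bx)=(\tau,\sH(\bx))$, with $\sH$ taken from trial $\tau$. There are at most $K\lambda M_{j-1}=M_j$ such pairs, and we identify them with elements of $\mathbb Z_{M_j}$. Finally, put $\sF=\sF_S$ and $M=M_S$.
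\end{construction}

\begin{theorem}\label{thm_F}
The map $\sF$ is defined on all repeat-free words of length at most $n$, and it has the following properties.
\begin{enumerate}[$(i)$]
\item $n\exp(\eta)\le M\le n\exp(O(\eta))$.
\item If $\bx\sim_3\bx'$ and $\sF(\bx)\ne\bot$, then $\sF(\bx)\ne\sF(\bx')$.
\item $\Pr[\sF(\bx)=\bot]\le1/n$ for every $\bx$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Since $n\le K^S<nK$, the domain is as stated, and $(i)$ follows from \eqref{eq_lambda}.

We prove $(ii)$ for every $\sF_j$ by induction. It holds for $j=1$. Suppose that $j\ge2$, $\bx\sim_3\bx'$ and $\sF_j(\bx)=\sF_j(\bx')\ne\bot$. Both words are good in the same trial and have the same value of $\sH$ there, so $A(\bx)=A(\bx')$. By Lemma~\ref{lem_cut}, their corresponding segments have patchings of total size at most $3$, and at least one pair of segments is unequal.

If exactly one pair is unequal, its members belong to $\cW_{j-1}$ and have values other than $\bot$ under $\sF_{j-1}$. These values differ by induction, so the third components of $\sH$ differ. If two or three pairs are unequal, one of them has a patching of size one. By \eqref{eq_g}, the two arguments of $\beta$ then differ in at least one and at most three coordinates, so the second components of $\sH$ differ. Both cases are contradictions.

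For $(iii)$, fix $j\ge2$, the map $\sF_{j-1}$ and a word $\bx\in\cW_j$. We claim that $\bx$ is good in a given trial with probability at least $1/2$.

The mean of $|A(\bx)|$ is at most $\theta K^j\le J/8$, so $t>J$ has probability at most $1/8$. A segment longer than $K^{j-1}$ requires at least $K^{j-1}-\ell\ge K^{j-1}/2$ consecutive substrings of length $\ell$ to lie outside $\cA$. These substrings are distinct, so this has probability at most $n\exp(-\theta K^{j-1}/2)=1/n$.

Now fix $\bx'\in\cW_j$ with $\bx\sim_3\bx'$. Let $G$ be the set of length-$\ell$ substrings of $\bx$ that do not occur in $\bx'$, and define $G'$ symmetrically. A substring lying inside a common factor of the patching occurs in both words, so $|G|,|G'|\le3(L+\ell)=45L$. In particular, $|A(\bx)|$ and $|A(\bx')|$ differ by at most $45L$.

Suppose that both words are regular, $A(\bx)\ne A(\bx')$ and $\sH(\bx)=\sH(\bx')$. The first component of $\sH$ gives $|A(\bx)|=|A(\bx')|$. Hence $\cA$ meets both of the disjoint sets $G$ and $G'$, which has probability at most $(45L\theta)^2$. Given any such $\cA$, the difference $\varphi(A(\bx))-\varphi(A(\bx'))$ is uniform, so the third components agree with probability $1/M_{j-1}$. Summing over $\bx'$ and using \eqref{eq_count}, the probability that $\bx$ is regular but not good is at most
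\[
 K^{3j}L^{O(1)}\cdot\frac{(45L\theta)^2}{M_{j-1}}=\frac{K^{j+2}L^{O(1)}}{K^{j+2}\Lambda\lambda^{j-2}}\le\frac18,
\]
by the choice of $\Lambda$. This proves the claim, so $\bx$ is good in no trial with probability at most $2^{-T}$.

Let $\delta_j=\max_{\bx}\Pr[\sF_j(\bx)=\bot]$. The trials in which $\bx$ is regular produce at most $TJ$ segments in total, and these segments are independent of $\sF_{j-1}$. Thus $\delta_1=0$ and $\delta_j\le2^{-T}+TJ\delta_{j-1}$. By \eqref{eq_lambda},
\[
 \delta_S\le2^{-T}(2TJ)^S\le n^{-3}K^SL^{O(S)}\le n^{-2}\exp(O(\eta))\le1/n.
\]
This proves $(iii)$.
\end{IEEEproof}

The theorem already has a consequence for ordinary codes.

\begin{corollary}
For every fixed $q\ge2$, there are codes in $\Sigma_q^n$ with redundancy $\log_qn+O(\eta)$ in which no codeword can be turned into another by at most three insertions, deletions and substitutions. The coefficient of $\log_qn$ is optimal.
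\end{corollary}
\begin{IEEEproof}
Take height $1$, $c=2$ and $L=\ce{3\log_qn}$. All but a fraction $1/n$ of the words are repeat-free, and distinct words within three edits satisfy $\bx\sim_3\bx'$. By Theorem~\ref{thm_F}, some realization of $\sF$ differs from $\bot$ on at least half of $\Sigma_q^n$. Its most frequent value other than $\bot$ defines the code. Optimality follows from the Hamming bound.
\end{IEEEproof}

\subsection{$(e_1,\ldots,e_k)$-CDCCs}
Let $E=\sum_ie_i\ge1$, and let $h_m$ and $\sF$ act on words of height $1$. By Lemma~\ref{lem_R} and Theorem~\ref{thm_F}$(iii)$, we can fix a realization of $\sF$ for which the set
\[
 \cR'=\{\bx\in\cR:\sF(\bx_i)\ne\bot\text{ for every }i\}
\]
has at least $Q^n/4$ members. We first give the general bound.

\begin{theorem}\label{thm_general}
For every $\be$, we have $r(n;\be)\le3\kappa(\be)\log n+O(\log\log n)$. If $e_0=0$ and all $e_i\le2$, then $r(n;\be)=\kappa(\be)\log n+O(\log\log n)$.
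\end{theorem}
\begin{IEEEproof}
Suppose that $e_0\ge2$. By Corollary~\ref{cor_locate}$(i)$ and \eqref{eq_count}, each word of $\cR$ is confusable with at most $n^EL^{O(1)}$ words. Greedy coloring and Fact~\ref{fact_label} give redundancy $E\log n+O(\log\log n)$, and $E\le3\kappa(\be)$.

Suppose that $e_0\le1$. Label $\bx\in\cR$ by the values $h_{e_i}(\bx_i)$ for all $i$ with $e_i\ge1$. If $e_0=1$, also record the class in Lemma~\ref{lem_ten} of one row with $e_i=1$. Confusable words with the same label agree in some row, and so they agree in every row by Corollary~\ref{cor_locate}$(iii)$ and Lemma~\ref{lem_balanced}. The redundancy is at most
\[
 \Bigl(e_0+\sum_{i:\,e_i\ge1}(e_i-1)\Bigr)\log n+O(\log\log n).
\]
Since $e_i-1\le2\fl{e_i/2}$ and $e_0\le\kappa(\be)$, the coefficient is at most $3\kappa(\be)$. It equals $\kappa(\be)$ if $e_0=0$ and all $e_i\le2$, and then Theorem~\ref{thm_lower} gives the matching lower bound.
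\end{IEEEproof}

We now turn to \eqref{eq_main}.

\begin{construction}\label{cons_small}
Suppose that all $e_i\le3$ and $e_0\le1$. Label $\bx\in\cR'$ by
\begin{itemize}
\item $h_1(\bx_i)$ for every $i$ with $e_i=1$;
\item $\sF(\bx_i)$ for every $i$ with $e_i\in\{2,3\}$;
\item the class in Lemma~\ref{lem_ten} of one fixed row with $e_i=1$, only when all entries of $\be$ are odd.
\end{itemize}
\end{construction}

\begin{theorem}\label{thm_small}
If all $e_i\le3$ and $e_0\le1$, then $r(n;\be)=\kappa(\be)\log n+O(\eta)$.
\end{theorem}
\begin{IEEEproof}
Construction~\ref{cons_small} uses at most $n^{\kappa(\be)}\exp(O(\eta))$ labels. Let $\bx,\bx'\in\cR'$ be confusable words with the same label.

We first show that they agree in some row. This is immediate if $e_0=0$, and it follows from Lemma~\ref{lem_ten} if all entries are odd. In the remaining case, $e_0=1$ and $e_a=2$ for some $a$. Corollary~\ref{cor_locate}$(ii)$ gives $s\le2$, so $\bx_a$ and $\bx_a'$ have a patching of size at most $3$. They are equal by Theorem~\ref{thm_F}$(ii)$.

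By Corollary~\ref{cor_locate}$(iii)$, row $i$ now has a patching with at most $e_i$ balanced patches. Lemma~\ref{lem_balanced} and Theorem~\ref{thm_F}$(ii)$ give $\bx_i=\bx_i'$ for every $i$. Fact~\ref{fact_label} and Theorem~\ref{thm_lower} complete the proof.
\end{IEEEproof}

When $e_0=2$, confusable words may differ by four unbalanced patches, which $\sF$ need not detect. We handle these pairs at no extra cost by using one row to randomize the labels of the other rows.

\begin{construction}\label{cons_twos}
Suppose that $\be\in\{2,3\}^k$ has at least four entries equal to $2$, and fix $a$ with $e_a=2$. Choose a uniformly random function $\psi:\Sigma_q^n\to\mathbb Z_M^{k-1}$. Label $\bx\in\cR'$ by
\[
 \Bigl(\sF(\bx_a),\ \bigl(\sF(\bx_i)\bigr)_{i\ne a}+\psi(\bx_a)\Bigr).
\]
\end{construction}

\begin{theorem}\label{thm_twos}
If $\be\in\{2,3\}^k$ has at least four entries equal to $2$, then $r(n;\be)=\kappa(\be)\log n+O(\eta)$, where $\kappa(\be)=k$.
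\end{theorem}
\begin{IEEEproof}
Let $\bx,\bx'\in\cR'$ be distinct and confusable. If $\sF(\bx_a)\ne\sF(\bx_a')$, their labels differ. If $\bx_a=\bx_a'$, then Corollary~\ref{cor_locate}$(iii)$ and Theorem~\ref{thm_F}$(ii)$ give $\sF(\bx_i)\ne\sF(\bx_i')$ for some $i\ne a$, and again the labels differ. In the remaining case, $\bx_a\ne\bx_a'$ and $\sF(\bx_a)=\sF(\bx_a')$. We then call $\bx'$ a \emph{rival} of $\bx$.

Fix $\bx$, and fix for each rival a patching as in Lemma~\ref{lem_locate}. We have $s\le4$. If $s\le3$, Corollary~\ref{cor_locate}$(ii)$ would give $\bx_a\sim_3\bx_a'$, contradicting Theorem~\ref{thm_F}$(ii)$. Thus $s=4$, and \eqref{eq_budget} gives $b_i\le e_i-2$. So there are at most $k-4$ balanced patches, and none of them changes row $a$. The balanced patches and the three leftmost unbalanced patches can be chosen in at most $n^{k-1}L^{O(1)}$ ways.

Suppose that two rivals $\bx',\bx''$ share these choices, and that their fourth unbalanced patches start at least $2L$ positions apart in $\bx$. Let $(\bu,\bv)$ and $(\tilde{\bu},\tilde{\bv})$ be the parts of these two patches in row $a$, the former belonging to $\bx'$ and lying further left. Then
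\[
 \bx_a'=\bm y\,\bv\,\bw\,\tilde{\bu}\,\bm z,\qquad\bx_a''=\bm y\,\bu\,\bw\,\tilde{\bv}\,\bm z
\]
for some words $\bm y,\bw,\bm z$ with $|\bw|\ge L$. Since $|\bu|\ne|\bv|$, the word $\bw$ starts at different positions in these two rows. The rows are repeat-free, so they are unequal. Hence $\bx_a'\sim_2\bx_a''$, although both have the value $\sF(\bx_a)\ne\bot$. This is impossible.

The fourth patch therefore has only $L^{O(1)}$ possibilities once the others are chosen, and $\bx$ has at most $n^{k-1}L^{O(1)}$ rivals. Each rival has the same label as $\bx$ with probability $M^{-(k-1)}\le n^{-(k-1)}\exp(-\eta)$. So for some $\psi$, at least half of the words of $\cR'$ share their label with no rival. Apply Fact~\ref{fact_label} to these words, with $M^k$ labels. The lower bound is Theorem~\ref{thm_lower}.
\end{IEEEproof}

Theorems~\ref{thm_small} and~\ref{thm_twos} together prove \eqref{eq_main}. For $\be\in\{0,1\}^k$, the codes of \cite{YLLG} have a smaller error term than Theorem~\ref{thm_small}.

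\subsection{$e$-CDCCs and $t$-$(e_1,\ldots,e_t)$-CDCCs}
\begin{theorem}
\begin{enumerate}[$(i)$]
\item For $e\in\{2,3\}$, the least redundancy of an $e$-CDCC is $\log n+O(\eta)$. For every $e$, it lies between $\fl{e/2}\log n-O(1)$ and $e\log n+O(\log\log n)$.
\item If $t<k$ and $e_1,\ldots,e_t\le3$, the least redundancy of a $t$-$(e_1,\ldots,e_t)$-CDCC is $\sum_{i=1}^t\fl{e_i/2}\log n+O(\eta)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The lower bounds are in Corollary~\ref{cor_lower}.

$(i)$ Take $E=e$. By Corollary~\ref{cor_locate}$(i)$, distinct words of $\cR$ that are confusable under any tuple with sum $e$ satisfy $\bx\sim_e\bx'$. Greedy coloring and \eqref{eq_count} give the general bound. For $e\le3$, use Theorem~\ref{thm_F} with height $k$. The words of $\cR$ are repeat-free, and some realization of $\sF$ differs from $\bot$ on at least half of them. Label these words by $\sF$.

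$(ii)$ Take $E=\sum_ie_i$, and let $m=\sum_i\fl{e_i/2}$, the number of entries equal to $2$ or $3$. Choose a prime $p$ with $M\le p\le2M$, and regard the values of $\sF$ as distinct elements of $\mathbb F_p$. Label $\bx\in\cR'$ by $h_1(\bx_1),\ldots,h_1(\bx_k)$ and by the sums $\sum_{i=1}^ki^j\sF(\bx_i)\in\mathbb F_p$ for $0\le j<m$. There are at most $n^m\exp(O(\eta))$ labels.

Let $\bx,\bx'\in\cR'$ have the same label and be $\bm f$-confusable for a tuple $\bm f$ allowed by the model. Since $t<k$, some $f_i$ is zero, so Corollary~\ref{cor_locate}$(iii)$ applies. The values of $h_1$ show that the rows with $f_i\le1$ agree. The differences $\sF(\bx_i)-\sF(\bx_i')$ in the other $m$ rows solve a homogeneous system with an invertible Vandermonde matrix, so they vanish. These rows agree by Theorem~\ref{thm_F}$(ii)$, and Fact~\ref{fact_label} applies.
\end{IEEEproof}

\section{Conclusion}\label{sec_conclusion}
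We determined the coefficient of $\log n$ in the redundancy of $(e_1,\ldots,e_k)$-CDCCs within a factor of three for all tuples, and exactly for the tuples in Theorems~\ref{thm_small} and~\ref{thm_twos}. The natural question is whether $r(n;\be)=(\kappa(\be)+o(1))\log n$ for every $\be$. We have neither proved nor disproved this.

A positive answer would resolve two other open problems. First, a $(2,2)$-CDCC is an ordinary $Q$-ary two-deletion code. The case $\be=(2,2)$ would thus lower the coefficient for such codes from $3$ \cite{EnGad} to the optimal value $2$. Second, by Proposition~\ref{prop_hamming}, the case $\be=(e,0,\ldots,0)$ would give codes of Hamming distance $e+1$ with coefficient $\fl{e/2}$ over every alphabet. For $e\ge5$ and large alphabets, the best known coefficient is $e-2$ \cite{Yek}.

The smallest open cases not covered by these two reductions are $(2,2,2)$ and $(4,0)$. It would also be useful to have efficient encoders and a smaller error term in \eqref{eq_main}. The second-order gap for $(1,\ldots,1)$-CDCCs raised in \cite{YLLG} remains open.

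\end{document}
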